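\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\jfn}{\mathsf{j}}
\newcommand{\til}{\widetilde}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{Two moments characterize the stochastic heat flow}
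\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tsai characterized the critical two-dimensional Stochastic Heat Flow (SHF) as the only continuous measure-valued flow with independent increments whose first four moments are those of the delta-Bose gas.
We prove that the first two moments suffice.
We assume no integrability beyond the second moment, no stationarity, and no independence in space.
The number two is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

The Stochastic Heat Flow (SHF) is the continuum limit of planar directed polymers, and of the mollified stochastic heat equation, in their critical window.
Its second moment was found in \cite{BC}, its higher moments were expressed through the delta-Bose gas in \cite{GQT}, and its finite-dimensional distributions were constructed in \cite{CSZ23}.
Tsai \cite{Tsai} then gave an intrinsic description, by axioms that prescribe four moments.

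It is natural to ask how many moments are really needed.
Remark~1.4 of \cite{Tsai} suggests that two moments, together with a bound on a centered absolute moment of some order $p>2$, might do.
The best possible answer would be an analog of L\'evy's characterization of Brownian motion: continuity, mean, and covariance, with no further bound.
We prove that this is the case.

Let us recall the axioms of \cite[Definition~1.2]{Tsai}, leaving the number of moments free.
Fix $\theta\in\R$, and let $\mathcal{Q}^{n,\theta}(t)$ be the $n$-particle delta-Bose semigroup on $L^2(\R^{2n})$ \cite[Section~2.1]{Tsai}.
For a measure $Z$ on $\R^2\times\R^2$, write $Z(g,f)$ for the integral of $g\otimes f$.

\begin{defn}\label{d.flow}
A process $(Z_{s,t})_{s\leq t}$ of positive, locally finite measures on $\R^2\times\R^2$ is an \textbf{$\bar n$-moment flow} if the following hold.
\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
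\item The map $(s,t)\mapsto Z_{s,t}$ is vaguely continuous.
\item For $s<t<u$, the measures $\int_{y,y'} Z_{s,t}(\d x,\d y)\phi_\ell(y-y')Z_{t,u}(\d y',\d x')$ are locally finite and converge vaguely in probability to $Z_{s,u}$, for some nonnegative continuous $\phi_\ell\in L^2(\R^2)$ whose convolution operators are bounded on $L^2(\R^2)$ and converge strongly to the identity.
\item The increments over consecutive time intervals are independent.
\item $\E\prod_{i=1}^n Z_{s,t}(g_i,f_i)=\ip{\bigotimes_i g_i,\mathcal{Q}^{n,\theta}(t-s)\bigotimes_i f_i}$ for $n\leq\bar n$, $s<t$, and $g_i,f_i\in L^2(\R^2)$.
\end{enumerate}
\end{defn}

By \cite[Theorem~1.3 and Proposition~1.5]{Tsai}, a $4$-moment flow exists and is unique in law.
It is called SHF($\theta$).

\begin{thm}\label{t.main}
Every $2$-moment flow has the law of SHF($\theta$).
\end{thm}

In particular, by \cite[Corollary~1.8]{Tsai}, the moment formula for $n\leq2$ forces all moments to be finite and to obey the same formula.
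The theorem is optimal in $\bar n$, since the first moment does not depend on $\theta$.
We note one limitation.
With four moments, \cite[Theorem~1.9]{Tsai} identifies the finite-dimensional distributions without axiom~(a).
Our proof uses continuity, and we do not know whether (a) can be dropped when $\bar n=2$.

\subsection{Rare times, anti-concentration, proof ideas}
As in \cite{Tsai}, we cut $[0,1]$ into $2^L$ blocks and exchange the unknown flow $Z$ for an SHF $\tZ$, one block at a time.
Let $V_i$ be the fluctuation that the $i$th block contributes to the observable.
With four moments one shows $\sum_i\E V_i^4\to0$.
We only know that $\sum_i\E V_i^2=O(L)$.
Continuity does not make the $V_i$ small: a block may create a tiny but very concentrated lump of mass, which the later evolution amplifies to order one.
We deal with this in three steps.

First, such lumps carry a total weight of only $L^{o(1)}$ (Proposition~\ref{p.rare}).
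The danger is that one lump triggers a chain of others.
But the flow is linear, so a fluctuation turns an old lump into a new one of comparable mass only if its size is tuned to the age of the old one.
A maximal inequality shows that this is rare.

Second, the SHF amplifies a lump by an almost lognormal factor whose logarithm has variance of order $\log L$.
Up to a power of $L$, fluctuations of order one are then negligible compared to huge ones (Proposition~\ref{p.anti}).
Here the positivity of $Z$ prevents many lumps from averaging the factor out.

Third, huge fluctuations affect the observable in the same way at every scale.
This is incompatible with the equality of the second moments unless their effect is zero.

\subsection{Some related literature}
The four-moment axioms have been used to prove convergence to the SHF for continuous-time polymers \cite{Sur} and for a large class of linear flows \cite{DHP}.
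The Chapman--Kolmogorov product comes from \cite{CM}.
For the SHF itself, the martingale measure of Section~\ref{s.mart} was studied in \cite{Nak,Chen}.
Lognormal limits go back to \cite{CSZ17}; see also \cite{CSZ25}.
The approximation by a product over exponential time scales is an idea from \cite{CD,GT}, of which we prove an $L^2$ version.
Besides \cite{Tsai}, the only result on the SHF that we import is a moment bound of \cite{LZ}.

\subsection*{Outline}
Section~\ref{s.tools} collects the tools.
Section~\ref{s.main} derives Theorem~\ref{t.main} from Propositions~\ref{p.rare} and \ref{p.anti}, which are proven in Sections~\ref{s.rare} and \ref{s.anti}.
The appendix contains the routine proofs.

\section{Notation and tools}
\label{s.tools}

Let $p(t,x)=e^{-|x|^2/2t}/2\pi t$, and let $P_t$ be the heat semigroup.
Throughout, $L$ is a large integer and
\[
	\tau_k:=2^{-k},\qquad \delta:=\tau_L,\qquad \e:=\delta^2 .
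\]
The constants in $\lesssim$, and the constants $c>0$, may depend on $\theta$ and on parameters declared fixed, but not on $L$.
We write $O(L^{-\infty})$ for a quantity smaller than every power of $1/L$.

\subsection{Covariance}
Let $Z$ be a $2$-moment flow.
Then $\E Z_{s,s+t}(\nu,f)=\ip{\nu,P_tf}$, and the formula for $\mathcal{Q}^{2,\theta}$ reads
\begin{equation}\label{e.var}
\begin{split}
	\Var\, Z_{s,s+t}(\nu,f)&=\int_{[0,t]\times\R^2}\gamma_\nu(\d r,\d x)\,(P_{t-r}f(x))^2,\\
	\gamma_\nu(\d r,\d x)&:=4\pi\,\d r\,\d x\int_0^r\d s\ \jfn(r-s)\,P_{(r-s)/2}[(P_s\nu)^2](x),
\end{split}
\end{equation}
where $\jfn(t):=\int_0^\infty t^{u-1}e^{\theta u}\,\d u/\Gamma(u)$.
For covariances, replace both squares by products.
As $t\to0$, we have $\jfn(t)\sim1/(t\log^2t)$ and $J(t):=\int_0^t\jfn\sim1/|\log t|$.

For a finite signed measure $\nu$, set
\[
	q_\nu(s):=4\pi s\norm{P_s\nu}_2^2=\iint e^{-|x-y|^2/4s}\nu(\d x)\nu(\d y),
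	\qquad
	\En_\nu(t):=\int_0^tq_\nu(s)\frac{\d s}{s}.
\]
The function $q_\nu(s)/s$ is nonincreasing.
For $\nu\geq0$, the function $q_\nu$ is nondecreasing, so that
\begin{equation}\label{e.En.q}
	\En_\nu(t)\leq\En_\nu(s)+q_\nu(t)\log(t/s),\qquad s\leq t,
\end{equation}
and $q_\nu,\En_\nu,\gamma_\nu$ are increasing and superadditive in $\nu\geq 0$.
We omit the factor $\R^2$ when writing the time marginal of a space-time measure.
For $t\leq1$, as shown in the appendix,
\begin{equation}\label{e.gamma}
	\gamma_\nu[0,t]=\int_0^t\frac{q_\nu(s)}{s}J(t-s)\,\d s\asymp J(t)\En_\nu(t),
	\qquad
	\int_0^t\gamma_\nu(\d r)\log\frac{t}{t-r}\lesssim J(t)\En_\nu(t).
\end{equation}
We will also use the identity
\begin{equation}\label{e.pp}
	p(s,x-y)\,p(s,x-y')=p(2s,y-y')\,p\big(\tfrac s2,x-\tfrac{y+y'}2\big).
\end{equation}

Independent increments over adjacent intervals, possibly of different flows, are composed by inserting $P_r$ at each junction and sending $r\to0$.
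The limit exists in $L^2(\P)$, jointly in the junctions, because $\mathcal{Q}^{2,\theta}(t)$ is bounded and $P_r\otimes P_{r'}\to1$ strongly.
For increments of one flow, the limit is the increment over the union.
See \cite[Proposition~2.4 and Corollary~2.6]{Tsai} with $\bar n=2$.
Pairings $\ip{\cdot,\cdot}$ of two random measures are meant in this sense, and their conditional means and variances are computed from \eqref{e.var}.
Since the kernels are nonnegative with Gaussian decay, all this extends by truncation to the test functions below that are not in $L^2$.

\subsection{Martingale measure}
\label{s.mart}
Fix a nonnegative $g\in C_c^\infty(\R^2)$, and let $\mu_t:=Z_{0,t}(g,\cdot)$.
Let $\F_t$ be the usual augmentation of $\sigma(Z_{r,s}:0\leq r\leq s\leq t)$.
By (a)--(c), the flow after time $t$ is independent of $\F_t$.
The next lemma, proven in the appendix, uses the terminology of \cite{Walsh}.

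\begin{lem}\label{l.mart}
There is a continuous orthogonal martingale measure $M$, with covariance measure $\Gamma$, such that
\[
	\mu_t(f)=\mu_s(P_{t-s}f)+\int_s^t\!\!\int P_{t-r}f(x)\,M(\d r,\d x),
	\qquad
	\E[\Gamma(s+\d r,\d x)\,|\,\F_s]=\gamma_{\mu_s}(\d r,\d x).
\]
The measure $\Gamma$ is increasing in $g$.
\end{lem}

Thus the mass $N_t:=\mu_t(1)$ is a continuous martingale with bracket $\Gamma[0,t]$.
For $t\leq3$ and $b\leq1$, we have $\E\Gamma=\gamma_g\lesssim e^{-|x|}\d t\,\d x$, and hence
\begin{equation}\label{e.mu}
	\E(P_b\mu_t(x))^2\lesssim e^{-|x|}\log(e/b),
	\qquad
	\E\,q_{\mu_t}(b)+\E\,\En_{\mu_t}(b)\lesssim b\log(e/b).
\end{equation}
If $\sigma$ is a stopping time with values in $[0,1]\cup\{\infty\}$, and $s\leq t\leq1$, then
\begin{equation}\label{e.window}
	\E\,\Gamma(\sigma,\sigma+s]\lesssim\frac{J(s)}{J(t)}\,\E\,\Gamma(\sigma,\sigma+t],
\end{equation}
the intervals being empty when $\sigma=\infty$.
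This follows from \eqref{e.gamma} for discrete $\sigma$, and then in general by continuity.

\subsection{Bounds on the SHF}
\label{s.shf}
Let $\tZ$ be SHF($\theta$).
Fix a Lipschitz $g'$ with $0\leq g'\leq1$.
Given a horizon $H\in(0,1]$, set
\[
	\rho_t:=\tZ_{t,H}(\cdot,g'),\qquad \rho^b:=P_b\rho_b,\qquad 0\leq t,b\leq H .
\]
So $\rho^b$ is the conditional mean of $\rho_0$ given the flow after time $b$.
By \eqref{e.var}, $\Var\ip{\nu,\rho_t}\leq J(H)\En_\nu(1)$ for signed $\nu$.
Apply this to a heat kernel and to a difference of two heat kernels.
With $\mathsf{d}:=|r-r'|+|x-y|^2$, we get
\begin{align}
	\label{e.rho2}
	\E(P_r\rho_t(x))^2&\lesssim1+J(H)\log(e/r),\\
	\label{e.incr}
	\E(P_r\rho_t(x)-P_{r'}\rho_t(y))^2&\lesssim J(H)\log\Big(1+\frac{\mathsf{d}}{r\wedge r'}\Big)+\mathsf{d}.
\end{align}
Conditioning on $\rho_b$ and using \eqref{e.var}, \eqref{e.gamma}, and \eqref{e.rho2} gives
\begin{equation}\label{e.fine}
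	\E\ip{\nu,\rho_0-\rho^b}^2\lesssim J(H)\,\En_\nu(b).
\end{equation}

We need a few facts beyond second moments.
By \cite[Theorem~1.1]{LZ}, the average of $\tZ_{0,1}(\cdot,1)$ over a disc of radius $r$ has fourth moment at most $|\log r|^{6+o(1)}$ as $r\to0$.
A heat kernel is a mixture of such averages, so by $g'\leq1$ and Jensen's inequality,
\begin{equation}\label{e.rho4}
	\norm{P_r\rho_t(x)}_{L^4(\P)}\lesssim\log^2(e/r).
\end{equation}
Next, the variables $A_k(x):=\tZ_{\tau_{k+1},\tau_k}(p(\tau_{k+1},x-\cdot),1)$ are independent in $k$, and
\begin{equation}\label{e.A}
	\E A_k=1,\qquad\Var A_k=(1+o(1))/k,\qquad\E(A_k-1)^4\lesssim k^{-2}.
\end{equation}
Such bounds appear in \cite{GT}.
We prove \eqref{e.A} and the following two lemmas in the appendix.

\begin{lem}\label{l.local}
Let $\e\leq b\leq H$, and let $B_i\subset\R^2$ be closed sets at mutual distance at least $L\sqrt b$.
One can couple $\tZ|_{[0,b]}$ with independent SHFs $\tZ^i$ on $[0,b]$, the whole family being independent of $\tZ$ after time $b$, so that the following holds.
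Define $\rho^{(i)}$ like $\rho$, with $\tZ^i$ in place of $\tZ$ on $[0,b]$.
Then, for $s\leq b$ and finite $\mu\geq0$ supported in $B_i$,
\[
	\norm{\ip{P_{s+\e}\mu,\rho_s-\rho^{(i)}_s}}_{L^3(\P)}\lesssim e^{-cL^2}\mu(1).
\]
\end{lem}

\begin{lem}\label{l.third}
For finite $\mu\geq0$, $\ \norm{\ip{P_\e\mu,\rho_0-\rho^\delta}}_{L^3(\P)}\lesssim L^3q_\mu(\delta)^{1/2}+e^{-cL^2}\mu(1)$.
\end{lem}

\section{Two-moment characterization, proof of Theorem~\ref{t.main}}
\label{s.main}

Let $Z$ be a $2$-moment flow and $\tZ$ an independent SHF($\theta$).
By (a)--(c), it is enough to identify the law of each $Z_{s,t}$.
After shifting and rescaling time, which only changes $\theta$, we may take $(s,t)=(0,1)$.
Considering Laplace functionals, it is then enough to show that
\[
	X:=\sum_\alpha Z_{0,1}(g_\alpha,g'_\alpha)
	\qquad\text{and}\qquad
	\til X:=\sum_\alpha\tZ_{0,1}(g_\alpha,g'_\alpha)
\]
have the same law, for a fixed finite family of nonnegative $g_\alpha,g'_\alpha\in C_c^\infty(\R^2)$ with $g'_\alpha\leq1$.

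Let $\mu_t^\alpha:=Z_{0,t}(g_\alpha,\cdot)$ and $\rho^\alpha_t:=\tZ_{t,1}(\cdot,g'_\alpha)$.
We suppress $\alpha$.
Pairings such as $\ip{\mu_t,\rho_t}$ are summed over $\alpha$, while $N,\Gamma,q,\En$ refer to the sum of the components.
By Lemma~\ref{l.mart}, $\Gamma^\alpha\leq\Gamma$.

\subsection{Two key propositions}
Let $t_i:=i\delta$, $I_i:=(t_i,t_{i+1}]$, and
\[
	S:=1\wedge\inf\{t:N_t\geq L\},\qquad
	k_0:=\lceil L^{0.9}\rceil,\quad k_1:=\lceil L^{0.9001}\rceil,\quad k_2:=\lceil L^{0.95}\rceil .
\]
Note that $\P[S<1]\lesssim1/L$.
A family of events is \textbf{$C$-sparse} if their probabilities sum to at most $L^C$.
A family of stopping times with values in $[0,S]\cup\{\infty\}$ is $C$-sparse if the events that they are finite are $C$-sparse.
A \textbf{$k$-selection} is a family of such stopping times $\lambda_i$, $i\geq0$, where each $\lambda_i$ is infinite or lies in $\delta\Z\cap[i\tau_k,(i+1)\tau_k]$.

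\begin{prop}\label{p.rare}
Fix $C$.
The following bounds hold uniformly over $C$-sparse events $(\A_i)$, $C$-sparse stopping times $(\sigma)$, and $C$-sparse $k_0$-selections $(\lambda)$.
\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item If the $\Phi_i$ are deterministic functions with values in the unit ball of a Hilbert space, then
\[
	\sum_i\E\Big[\Big\Vert\int_{I_i\times\R^2}\Phi_i\,\d M^\alpha\Big\Vert^2;\ \A_i,\ t_i<S\Big]\leq L^{-1+o(1)}.
\]
\item If $\A_i\in\F_{t_i}$, then $\sum_i\E[\En_{\mu_{t_i}}(\delta);\A_i,\,t_i<S]\leq L^{-1+o(1)}$.
\item $\E\,\Gamma\big(\bigcup_\sigma(\sigma,\sigma+\delta]\cap\bigcup_\lambda(\lambda,\lambda+\tau_{k_0}]\cap[0,S]\big)\lesssim L^{-1.1}$.
\end{enumerate}
\end{prop}

The second proposition concerns only the SHF and uses the notation of Section~\ref{s.shf}.
Put $\chi(x):=|x|\wedge|x|^{-1/2}$.

\begin{prop}\label{p.anti}
Fix $\eta,z>0$.
Let $H\geq\tau_{k_0}$, let $\mu=(\mu^\alpha)$ be deterministic finite positive measures, and set $\nu:=P_\e\mu$ and $U:=\ip{\nu,\rho_0-\rho^{\tau_{k_2}}}$.
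Let $\beta\geq z$ be a function of the flow after time $\tau_{k_0}$.
Then, with $c=c(\eta)>0$,
\begin{multline*}
	\E\Big[\beta^{-1/2}U^2\big(\chi(U/\beta)-\eta\ind_{|U|>\beta}\big)\Big]\\
	\lesssim L^{-c}\En_\nu(\tau_{k_1})+L^{1/200}\,\E\big(\ip{\nu,\rho^{\tau_{k_0}}}-\beta\big)_+^2+O(L^{-\infty})\mu(1)^2 .
\end{multline*}
\end{prop}

\subsection{The exchange}
Fix $z>0$, and let $h(x):=(z+x)^{3/2}$ and $D(z):=\E h(\til X)-\E h(X)$.
For $y\geq0$ and $y+v\geq0$,
\[
	h(y+v)=h(y)+h'(y)v+\tfrac12h''(y)v^2-\Psi(y,v),
	\qquad
	\Psi(y,v):=\frac{v^2}{\sqrt{z+y}}\,F\Big(\frac v{z+y}\Big),
\]
where $F(x):=\frac38-x^{-2}((1+x)^{3/2}-1-\frac32x)$ for $x\geq-1$.
Extend $F$ continuously, affinely on $[-2,-1]$ and by $\frac38$ on $(-\infty,-2]$.
Then $F$, $F'$, and $xF'$ are bounded, and $|F(x)-\frac38\ind_{|x|>1}|\lesssim\chi(x)$.
Consequently,
\begin{equation}\label{e.Psi}
\begin{gathered}
	|\Psi(y,v+v')|\lesssim|v|^3+v'^2,\qquad|\Psi(y,v)-\Psi(y',v)|\lesssim v^2|y-y'|,\\
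	|\Psi(y,v+v')-\Psi(y,v)|\lesssim|v'|(|v|+|v'|).
\end{gathered}
\end{equation}

Let $X_i:=\ip{\mu_{t_i},\rho_{t_i}}$, so that $X_0=\til X$ and $X_{2^L}=X$.
Write
\[
	X_{i+1}=Y_i+V_i,\qquad X_i=Y_i+\til V_i,\qquad Y_i:=\ip{P_\delta\mu_{t_i},\rho_{t_{i+1}}}.
\]
Given $\F_{t_i}$ and $\rho_{t_{i+1}}$, the variables $V_i$ and $\til V_i$ are centered and have the same variance.
Telescope up to the first index $i_*$ with $t_{i_*}\geq S$.
Doing so for the function $x^2$ gives $\E X_{i_*}^2=\E\til X^2$.
Since $X_{i_*}=X$ unless $S<1$, it follows that $\E h(X_{i_*})\to\E h(X)$.
Doing so for $h$ therefore gives
\begin{equation}\label{e.lind}
	D(z)=\sum_i\E\big[\Psi(Y_i,V_i)-\Psi(Y_i,\til V_i);\ t_i<S\big]+o(1).
\end{equation}

By Lemma~\ref{l.mart} and \eqref{e.rho2}, $\E V_i^2=\E\til V_i^2\lesssim L\delta$.
So we may discard the blocks with $t_{i+1}>1-\tau_{k_0}$.
Put
\[
	\nu_i:=P_\e\mu_{t_{i+1}},\qquad v_i:=P_{\delta+\e}\mu_{t_i},\qquad u_i:=\nu_i-v_i,
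\]
and \emph{redefine}
\[
	V_i:=\ip{u_i,\rho_{t_{i+1}}}=\int_{I_i\times\R^2}P_{t_{i+1}+\e-r}\rho_{t_{i+1}}(x)\,M(\d r,\d x),
	\quad
	\til V_i:=\ip{P_\e\mu_{t_i},\rho_{t_i}-P_\delta\rho_{t_{i+1}}}.
\]
By Lemma~\ref{l.mart} and \eqref{e.incr}, each change has second moment $\lesssim\int_0^1\log(1+\e/r)\d r\lesssim L\e$.
By \eqref{e.Psi}, the identity \eqref{e.lind} remains valid.
Set $a:=L^{-40}$ and $a':=L^{-100}$.

\medskip\noindent\textbf{Step 1: the terms $\til V_i$ vanish.}
By Lemma~\ref{l.third} and \eqref{e.mu},
\[
	\sum_i\E\big[|\til V_i|^3;\ q_{\mu_{t_i}}(\delta)\leq a,\ t_i<S\big]\lesssim L^{10}\sqrt a+o(1)\to0 .
\]
The events $\{q_{\mu_{t_i}}(\delta)>a\}$ are sparse by \eqref{e.mu}.
On them, use $|\Psi|\lesssim\til V_i^2$, \eqref{e.fine}, and Proposition~\ref{p.rare}(b).

\medskip\noindent\textbf{Step 2: most terms $V_i$ vanish.}
Let $T_i$ be the first $t>t_i$ with $\Gamma(t_i,t]=a$.
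Call block $i$ \emph{marked} if $T_i\leq t_{i+1}$, and \emph{quiet} if $q_{\mu_{t_i}}(\tau_{k_0})\leq a'$.
The expected number of marked blocks is $\lesssim1/a$.
Split the integral $V_i=V_i'+V_i''$ at time $T_i\wedge t_{i+1}$.
Apply the Burkholder--Davis--Gundy (BDG) inequality conditionally on $\tZ$, then H\"older's inequality and \eqref{e.rho4}.
This gives
\[
	\sum_i\E|V_i'|^3\lesssim\sqrt a\,L^6\,\E\Gamma[0,1]\to0 .
\]
This disposes of the unmarked blocks, where $V_i''=0$.

For the blocks that are not quiet, \eqref{e.rho2} gives
\[
	\sum_i\E[(V_i'')^2;\text{not quiet},\,t_i<S]\lesssim L\sum_i\E\big[\Gamma(T_i\wedge t_{i+1},t_{i+1}];\text{not quiet},\,t_i<S\big].
\]
In each dyadic interval of length $\tau_{k_0}$, select the first $t_i<S$ whose block is not quiet.
This $k_0$-selection is sparse.
Indeed, if the interval ends at $t$, then on it $q_{\mu_r}(\tau_{k_0})$ is bounded by a constant times the submartingale $\tau_{k_0}\norm{P_{t+\tau_{k_0}-r}\mu_r}_2^2$, and Doob's inequality and \eqref{e.mu} apply.
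By Proposition~\ref{p.rare}(c), the times in $[0,S]$ contribute $\lesssim L^{-0.1}$.
By \eqref{e.window}, the later times contribute at most
\[
	L\,\E[\Gamma(S,S+\delta];S<1]\lesssim\E[\Gamma[0,2];S<1]\to0 .
\]
Only the sparse events $\A_i:=\{t_i<S,\text{ block $i$ is quiet and marked}\}$ remain in \eqref{e.lind}.

\medskip\noindent\textbf{Step 3: separating scales.}
Within block $i$, abbreviate $\rho:=\rho_{t_{i+1}}$ and $\rho^b:=P_b\rho_{t_{i+1}+b}$.
Set
\[
	Y_i':=\ip{v_i,\rho^{\tau_{k_0}}},\qquad U_i:=\ip{\nu_i,\rho-\rho^{\tau_{k_2}}}.
\]
We claim that
\begin{equation}\label{e.reduced}
	D(z)=\sum_i\E[\Psi(Y_i',U_i);\A_i]+o(1).
\end{equation}
On a quiet block, $\En_{v_i}(\tau_{k_0})\lesssim La'$.
If also $t_i<S$, then $\E[(Y_i-Y_i')^2|\F_{t_i}]\lesssim La'$ by \eqref{e.incr} and \eqref{e.fine}.
Evaluate $\E[V_i^2|\F_{t_i},\tZ]$ by Lemma~\ref{l.mart}, and use the Cauchy--Schwarz inequality in $\tZ$ and \eqref{e.rho4}.
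We obtain
\[
	\E\big[V_i^2|Y_i-Y_i'|;\text{quiet},\,t_i<S\big]\lesssim L^4\sqrt{La'}\ \E\Gamma(I_i).
\]
So $Y_i$ may be replaced by $Y_i'$.

Next, $\ip{u_i,\rho^{\tau_k}}$ is a stochastic integral whose integrand, viewed in the $L^2$ space of $\tZ$, has squared norm $\lesssim k$.
Likewise, $(s,x)\mapsto P_su_i(x)$ is one whose integrand has squared norm $\lesssim L$ in $L^2([0,1]\times\R^2)$.
Proposition~\ref{p.rare}(a) and $\En_{\nu_i}\leq2\En_{u_i}+2\En_{v_i}$ give, for $k\in\{k_0,k_2\}$,
\begin{equation}\label{e.weights}
	\sum_i\E[\ip{u_i,\rho^{\tau_k}}^2;\A_i]\leq kL^{-1+o(1)},
	\qquad
	\sum_i\E[\En_{\nu_i}(\tau_{k_0});\A_i]\leq L^{o(1)}.
\end{equation}
Now $V_i-U_i=\ip{u_i,\rho^{\tau_{k_2}}}-\ip{v_i,\rho-\rho^{\tau_{k_2}}}$.
By \eqref{e.fine} and \eqref{e.weights},
\[
	\sum_i\E[(V_i-U_i)^2;\A_i]\leq L^{-0.05+o(1)},\qquad\sum_i\E[U_i^2;\A_i]\leq L^{o(1)}.
\]
With \eqref{e.Psi}, this proves \eqref{e.reduced}.

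\subsection{Monotonicity in the scale}
Note that $\A_i$, $Y_i'$, and $U_i$ do not depend on $z$.
With $\beta_i:=z+Y_i'$, put
\[
	\mathcal{T}_L(z):=\sum_i\E\big[\beta_i^{-1/2}U_i^2\ind_{|U_i|>\beta_i};\A_i\big],
	\qquad
	\mathcal{W}_L(z):=\sum_i\E\big[\beta_i^{-1/2}U_i^2\chi(U_i/\beta_i);\A_i\big].
\]
By \eqref{e.reduced}, $|D(z)-\frac38\mathcal{T}_L(z)|\lesssim\mathcal{W}_L(z)+o(1)$.
Apply Proposition~\ref{p.anti} conditionally on $Z$, and sum over $i$.
We have $(\ip{\nu_i,\rho^{\tau_{k_0}}}-\beta_i)_+\leq|\ip{u_i,\rho^{\tau_{k_0}}}|$ and $\sum_i\E[N_{t_{i+1}}^2;\A_i]\lesssim L^2/a$.
So \eqref{e.weights} yields $\mathcal{W}_L(z)\leq\eta\mathcal{T}_L(z)+o(1)$ for every $\eta>0$.
It follows that $\mathcal{T}_L(z)$ is bounded, and then that
\[
	\mathcal{W}_L(z)\to0,\qquad\tfrac38\mathcal{T}_L(z)\to D(z).
\]

For $z'>z$ and $y\geq0$, we have $z/(z+y)\leq z'/(z'+y)$ and
\[
	\ind_{|u|>z+y}\leq\ind_{|u|>z'+y}+\sqrt{z'/z}\ \chi\big(u/(z+y)\big).
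\]
Hence $\sqrt z\,\mathcal{T}_L(z)\leq\sqrt{z'}\,\mathcal{T}_L(z')+\sqrt{z'}\,\mathcal{W}_L(z)$.
Thus $\sqrt z\,D(z)$ is nonnegative and nondecreasing in $z$.
On the other hand, $X$ and $\til X$ have the same first two moments, so by dominated convergence
\[
	\sqrt z\,D(z)=\E[X^2F(X/z)]-\E[\til X^2F(\til X/z)]\longrightarrow0\qquad\text{as }z\to\infty .
\]
Therefore $D\equiv0$.
Differentiating twice gives $\E(z+X)^{-1/2}=\E(z+\til X)^{-1/2}$ for all $z>0$.
The left side is the Laplace transform of $s\mapsto(\pi s)^{-1/2}\E e^{-sX}$, so $X$ and $\til X$ have the same law.
\qed

\section{Rare times, proof of Proposition~\ref{p.rare}}
\label{s.rare}

In this section all levels $k,l,n$ are integers in $[L^\omega,L]$, for an arbitrary fixed $\omega>0$.
We write $C'$ for an exponent that depends only on $C$.
Define
\[
	\varphi_C(k):=L^{-10}+\sup\ \E\,\Gamma\Big(\bigcup_\sigma(\sigma,\sigma+\tau_k]\Big),
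\]
where the supremum runs over $C$-sparse families of stopping times.
Clearly $\varphi_C(k)\lesssim1$.
We will improve this to $L^{o(1)}/k$.

\subsection{Two consequences of continuity}

\begin{lem}\label{l.events}
Let $\Phi_i$ be predictable Hilbert-valued integrands with $\sum_i\norm{\Phi_i(r,x)}^2\leq1$.
Assume that each $\Phi_i$ vanishes for $r>S+\tau_k$, and also outside a deterministic time interval of length $L^C\tau_k$.
Then, for $C$-sparse events $\A_i$,
\[
	\sum_i\E\Big[\Big\Vert\int\Phi_i\,\d M\Big\Vert^2;\A_i\Big]\lesssim\varphi_{C'}(k).
\]
The same holds with $M^\alpha$ in place of $M$.
\end{lem}
\begin{proof}
Let $a:=L^{-2C-20}$.
Consider $S$ and the times before $S$ at which $\Gamma[0,\cdot]$ reaches a new multiple of $a$.
They form a $C'$-sparse family $(\sigma)$.
Let $\OO:=\bigcup(\sigma,\sigma+\tau_k]$.
The integrals over $\OO$ have total second moment at most $\varphi_{C'}(k)$.

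Let $G_i$ be the integral over the complement of $\OO$.
A subinterval of $[0,S+\tau_k]$ of length $\tau_k$ has $\Gamma$-mass at most $a$ outside $\OO$, so the bracket of $G_i$ is $\lesssim L^Ca$.
The martingales are continuous, so BDG gives $\sum_i\E\norm{G_i}^4\lesssim L^Ca\,\E\Gamma[0,2]$.
By the Cauchy--Schwarz inequality, $\sum_i\E[\norm{G_i}^2;\A_i]\lesssim(L^{2C}a)^{1/2}=L^{-10}$.
\end{proof}

\begin{lem}\label{l.q}
For a $C$-sparse $k$-selection, $\sum_i\E[q_{\mu_{\lambda_i}}(\tau_k);\lambda_i<\infty]\lesssim\varphi_{C'}(k)\log L$.
\end{lem}
\begin{proof}
Write $\tau=\tau_k$, and consider the $L^2(\R^2)$-valued martingale $K^i_r:=\sqrt\tau P_{(i+2)\tau-r}\mu_r$.
On $\{\lambda_i<\infty\}$ we have $q_{\mu_{\lambda_i}}(\tau)\lesssim\norm{K^i_{\lambda_i}}_2^2$.
On the same event, at time $r_i:=((i+2)\tau-L^{C+20}\tau)_+$ we have $\norm{K^i_{r_i}}_2^2\lesssim L^{-C-18}$.
This holds because $N_{r_i}\leq L$ when $r_i>0$, and because $g\in L^2$ when $r_i=0$.
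The increment of $K^i$ over $(r_i,\lambda_i\wedge(i+1)\tau\wedge S]$ has an integrand of squared norm at most $\tau/((i+2)\tau-r)$.
For each $r$, the sum of these over $i$ is $\lesssim\log L$.
Apply Lemma~\ref{l.events}.
\end{proof}

\subsection{Rare times following rare times}
The next lemma is the heart of this section.
Its proof uses both linearity and independence of increments.

\begin{lem}\label{l.second}
Let $k=\lceil n^{0.9}\rceil$.
Let $(\sigma)$ be $C$-sparse stopping times, let $\OO:=\bigcup(\sigma,\sigma+\tau_n]$, and let $(\lambda)$ be a $C$-sparse $k$-selection whose finite values lie in $\tau_n\Z$.
Then
\[
	\E\,\Gamma\Big(\OO\cap\bigcup_\lambda(\lambda,\lambda+2\tau_k]\cap[0,S]\Big)\lesssim n^{-1/4}\varphi_{C'}(k).
\]
\end{lem}
\begin{proof}
Put $m:=\lceil\sqrt n\rceil$, $a:=L^{-C-20}$, and $Q:=\varphi_{C'}(k)\log L$.
Note that $2^{-m}=O(L^{-\infty})$.
Sums over $\lambda$ include only finite values.

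For $l=n,n-m,n-2m,\ldots$ with $l-m\geq k$, put
\[
	s:=\tau_l,\qquad h:=2^{2m}s\wedge2\tau_k .
\]
Let $\lambda'$ be $\lambda$ rounded up to $s\Z$, and set to $\infty$ if it exceeds $S$.
This is again a $k$-selection.
By \eqref{e.mu}, the sum of $\E\En_{\mu_t}(2^{-m}s)$ over all $t\in s\Z\cap[0,1]$ is $O(L^{-\infty})$.
So Lemma~\ref{l.q} and \eqref{e.En.q} give
\begin{equation}\label{e.Q}
	\E\sum_\lambda q_{\mu_{\lambda'}}(4\tau_k)\lesssim Q,\qquad\E\sum_\lambda\En_{\mu_{\lambda'}}(h)\lesssim mQ .
\end{equation}
Taking $l=n$ and using \eqref{e.gamma}, we see that the intervals $(\lambda,\lambda+2^m\tau_n]$ contribute $\lesssim mQ/k$.
The rest of $(\lambda,\lambda+2\tau_k]$ is covered by the $O(\sqrt n)$ ranges $(\lambda+2^ms,\lambda+h]$.
We will show that each $l$ contributes
\begin{equation}\label{e.range}
	\lesssim\big(m^2k^{-2}+k^{-1}\log^2L\big)Q+L^{-15}.
\end{equation}
The total is then $\lesssim n^{-0.3}\varphi_{C'}(k)\log^3L$, which proves the lemma.

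Fix $l$.
Within $[0,S]$, the range is covered by intervals $I=(t,t+s]$ with $t\in s\Z$, $t<S$, and $2^{m-1}s<t-\lambda'<h$.
Sums over $(\lambda,I)$ refer to such pairs.
Each $I$ occurs for boundedly many $\lambda$.

\medskip\noindent\textbf{Step 1: reduction to large local masses.}
Let $r_*:=(t+s)\wedge S$, and put
\[
	K_r(x):=sP_{t+2s-r}\mu_r(x),\qquad R:=K_{r_*}-K_t .
\]
Since $N\leq L$ up to time $S$, we have $|R|\leq L$ and $\int|R|\,\d x/s\leq2L$.
As a martingale in $L^2(\d x/s)$, the process $K$ has bracket at least $\Gamma(\d r)/8\pi$ on $I$.
Optional stopping at the time $\inf(\OO\cap I)$ bounds our contribution by a constant times
\[
	\E\sum_{(\lambda,I)}\ind_{\OO\cap I\neq\emptyset}\int R^2\,\frac{\d x}s .
\]
Let $G(u):=(|u|-a)_+\wedge L$, so that $R^2\leq2a|R|+4G(R)^2$.
The expected number of $I$ that meet $\OO$ is $\lesssim L^C$, so the first term contributes $\lesssim L^{C+1}a$.
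In the second term we drop the indicator.

\medskip\noindent\textbf{Step 2: removing the noise between $\lambda'$ and $t$.}
Let $\psi:=P_{t-\lambda'}\mu_{\lambda'}$, and define
\[
	\hat K_r(x):=sZ_{t,r}\big(\psi,p(t+2s-r,x-\cdot)\big),\qquad\hat R:=\hat K_{r_*}-\hat K_t .
\]
Then $G(R)^2\leq2G(\hat R)^2+2(R-\hat R)^2$.
By \eqref{e.var}, the mean of $\int(R-\hat R)^2\d x/s$ given $\F_t$ is at most $\gamma_{\mu_t-\psi}[0,s]$.
Given $\F_{\lambda'}$, the latter has the same mean as $\gamma_{\mu_t}[0,s]-\gamma_\psi[0,s]$.
Sum these nonnegative means over all grid intervals in $(\lambda',\lambda'+h]$.
By \eqref{e.gamma}, the sum equals
\[
	\int_0^h\frac{q_{\mu_{\lambda'}}(r)}r\big(J(h-r)-J(s\lceil r/s\rceil-r)\big)\,\d r
	\lesssim\frac1{k^2}\int_0^h\frac{q_{\mu_{\lambda'}}(r)}r\log\frac h{s\lceil r/s\rceil-r}\,\d r .
\]
On each grid interval, the first factor in the last integral decreases, and the second increases and has average $\lesssim m$.
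By Chebyshev's integral inequality, the right side is $\lesssim mk^{-2}\En_{\mu_{\lambda'}}(h)$.
With \eqref{e.Q}, this gives the first term of \eqref{e.range}.

\medskip\noindent\textbf{Step 3: the fluctuation must be tuned to $t-\lambda'$.}
Let $b$ be the power of $2$ with $b/2<t-\lambda'\leq b$, so that $2^ms\leq b\leq2\tau_k$.
Put $\bar\psi:=P_{2b}\mu_{\lambda'}\leq L/b$.
Comparing heat kernels gives $\psi(y)\leq4\bar\psi(x)e^{|x-y|^2/2b}$.
Hence $\hat K_r(x)\leq\bar\psi(x)\,\Xi_I(x)$, where
\[
	\Xi_I(x):=4s\sup_{r\in I}Z_{t,r}\big(e^{|x-\cdot|^2/100s},\,p(t+2s-r,x-\cdot)\big).
\]
The point is that $\Xi_I$ is independent of $\F_t$ and does not depend on $b$.
It is the supremum of a martingale with mean $\lesssim s$ and, by \eqref{e.var}, variance $\lesssim s^2J(s)$.
Since $a2^m/L\to\infty$, Doob's inequality gives
\begin{equation}\label{e.Xi}
	\E\big[\Xi_I(x)^2;\ \Xi_I(x)>a2^ms/L\big]\lesssim s^2/k .
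\end{equation}

We have $\hat K\geq0$ and $\hat K_t\leq2^{-m}L\leq a$.
Therefore $G(\hat R)\leq G(\bar\psi\,\Xi_I)$, which vanishes unless $\Xi_I>ab/L$.
By \eqref{e.Xi}, the points where $\bar\psi\leq a/b$ contribute
\[
	\lesssim\E\sum_{(\lambda,I)}aLs/b\lesssim L^{C+1}am .
\]
At the other points,
\[
	G(\hat R)^2\leq\bar\psi^2\,\Xi_I^2\,\varpi(\Xi_I/b),\qquad\varpi(u):=\ind_{u>a/L}\min\{1,(L/au)^2\}.
\]
For any value of $\Xi_I$, the sum of $\varpi(\Xi_I/b)$ over powers $b$ of $2$ is $\lesssim\log L$.
For $r\in I=(t,t+s]$, define
\[
	w(r,x):=\max_{2^ms\leq b\leq2\tau_k}\E\sum_\lambda\ind_{b/2<t-\lambda'\leq b}\,(P_{2b}\mu_{\lambda'}(x))^2,
\]
with $b$ a power of $2$.
By independence and \eqref{e.Xi}, what remains contributes
\begin{equation}\label{e.w}
	\lesssim\frac{\log L}k\int_{[0,2]\times\R^2}w(r,x)\,\d r\,\d x .
\end{equation}

\medskip\noindent\textbf{Step 4: the maximal inequality.}
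We bound $w$ in two ways.
First, $P_{2b}\mu_{\lambda'}\lesssim\E[P_{2b}\mu_t|\F_{\lambda'}]$ when $0\leq t-\lambda'\leq b$, so $w\lesssim Le^{-|x|}$ by \eqref{e.mu}.
Second, consider the space-time measure
\[
	\Lambda:=\E\sum_\lambda\iint\mu_{\lambda'}(\d y)\,\mu_{\lambda'}(\d y')\,e^{-|y-y'|^2/16\tau_k}\,\mathrm{Dirac}_{(\lambda',(y+y')/2)} .
\]
Its mass is $\lesssim Q$ by \eqref{e.Q}.
By \eqref{e.pp}, $w$ is bounded by a constant times the parabolic maximal function
\[
	\sup_{b>0}\,b^{-2}\Lambda\big([r-b,r+b]\times\{y:|y-x|^2\leq b\}\big).
\]
The weak-type maximal inequality gives $|\{w>u\}|\lesssim Q/u$.
Integrate this over $L^{-20}\leq u\lesssim L$, and use the first bound for $\int(w\wedge L^{-20})$.
We get $\int w\lesssim Q\log L+L^{-19}$.
Inserting this into \eqref{e.w} completes the proof of \eqref{e.range}.
\end{proof}

\subsection{Induction on scales}
Let $k=\lceil n^{0.9}\rceil$, let $(\sigma)$ be $C$-sparse, and let $\OO:=\bigcup(\sigma,\sigma+\tau_n]$.
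Let $\sigma_i$ be the first member of the family in $[i\tau_k,(i+1)\tau_k)$.
Let $\lambda_i$ be $\sigma_i$ rounded up to $\tau_n\Z$, and set to $\infty$ if it exceeds $S$.
Then $\OO$ is covered by the set in Lemma~\ref{l.second}, the intervals $(\sigma_i,\sigma_i+\tau_n]$, and $(S,S+\tau_n]$.
By \eqref{e.window}, the latter two have expected $\Gamma$-mass $\lesssim(k/n)\varphi_C(k)$ and $\lesssim1/n$, respectively.
As $n^{-1/4}\leq k/n$, we conclude that
\[
	n\,\varphi_C(n)\lesssim k\,\varphi_{C'}(k)+1 .
\]
For any fixed $\omega'>0$, a bounded number of iterations brings the level into $[L^{0.9\omega'},L^{\omega'}]$, where we use $\varphi\lesssim1$.
Hence, for every fixed $C$,
\[
	\varphi_C(L)\leq L^{-1+o(1)},\qquad\varphi_C(k_0)\leq L^{-0.9+o(1)}.
\]
Part~(a) of Proposition~\ref{p.rare} now follows from Lemma~\ref{l.events} with $k=L$.
Part~(b) follows from Lemma~\ref{l.q} with $k=L$, \eqref{e.En.q} with $s=\delta L^{-5}$, and \eqref{e.mu}.
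Part~(c) follows from Lemma~\ref{l.second} with $n=L$.
\qed

\section{Anti-concentration, proof of Proposition~\ref{p.anti}}
\label{s.anti}

\subsection{Factorization}
Take levels $k_0\leq k\leq k'\leq k''\leq L$ and a horizon $H\geq\tau_k$.
Put
\[
	\Pi_{k,k'}(x):=\prod_{k\leq n<k'}A_n(x).
\]
By \eqref{e.A} and Taylor expansion,
\begin{equation}\label{e.Pi}
	\E\,\Pi_{k,k'}^{\,r}=(k'/k)^{r(r-1)/2+o(1)},\qquad r\in\{\tfrac32,2,4\}.
\end{equation}

\begin{lem}\label{l.factor}
Let $\mu\geq0$ be finite and $\nu:=P_\e\mu$.
There are disjoint squares $B$, with centers $x_B$ and sides at most $L^2\sqrt{\tau_{k'}}$, and independent SHFs $\tZ^B$, independent of $\tZ$ after time $\tau_{k'}$, with the following property.
Put $\nu_B:=P_\e(\mu|_B)$ and
\[
	\zeta_B(\nu_B):=\tZ^B_{0,\tau_{k'}}(\nu_B,1)-\tZ^B_{\tau_{k''},\tau_{k'}}(P_{\tau_{k''}}\nu_B,1).
\]
Then
\[
	\E\Big(\ip{\nu,\rho_0-\rho^{\tau_{k''}}}-\sum_B\zeta_B(\nu_B)\Pi_{k,k'}(x_B)\rho^{\tau_k}(x_B)\Big)^2
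	\lesssim\frac{J(H)}{\sqrt L}\En_\nu(\tau_{k'})+e^{-cL^2}\mu(1)^2 .
\]
The same squares, flows, and upper bound serve for every positive measure dominated by $\mu$.
\end{lem}

Note that $\zeta_B(\nu_B)$ is centered, with variance at most $\gamma_{\nu_B}[0,\tau_{k'}]\lesssim\En_{\nu_B}(\tau_{k'})/k'$.

\begin{proof}
We start with two estimates.
Let $s\leq b\leq\tau_k$ and $b\leq b'\leq2b$.
Let $\psi=P_s\mu'$, where $\mu'\geq0$ is supported within distance $L^2\sqrt b$ of $x$.
By \eqref{e.pp}, under $\gamma_\psi$ and given the time $r\leq b$, the position is a point within distance $L^2\sqrt b$ of $x$ plus a Gaussian of variance at most $b$.
So \eqref{e.incr} and \eqref{e.gamma} give
\begin{equation}\label{e.freeze}
	\int_{[0,b]\times\R^2}\gamma_\psi(\d r,\d y)\,\E\big(P_{b-r}\rho_t(y)-P_{b'}\rho_t(x)\big)^2\lesssim J(H)J(b)\En_\psi(b)\log L .
\end{equation}
The last term of \eqref{e.incr} was absorbed here, since $L^4\tau_k\lesssim J(H)$.

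Next, write $\rho^{\tau_{n+1}}(x)=A_n(x)\rho^{\tau_n}(x)+e_n$ for $k\leq n<k'$.
Given the flow after time $\tau_n$, the error $e_n$ is centered.
By \eqref{e.var}, $\E e_n^2$ is the left side of \eqref{e.freeze} with $\psi=p(\tau_{n+1},x-\cdot)$, $b=\tau_{n+1}$, and $b'=t=\tau_n$.
Thus $\E e_n^2\lesssim J(H)n^{-1}\log L$.
The difference $d_n:=\rho^{\tau_n}(x)-\Pi_{k,n}(x)\rho^{\tau_k}(x)$ has martingale increments $(A_n-1)d_n+e_n$, so
\[
	\E d_{n+1}^2\leq(1+2\Var A_n)\,\E d_n^2+2\,\E e_n^2 .
\]
Since $d_k=0$ and $k'/k\leq L^{0.1}$, it follows that
\begin{equation}\label{e.product}
	\E\big(\rho^{\tau_{k'}}(x)-\Pi_{k,k'}(x)\rho^{\tau_k}(x)\big)^2\lesssim L^{1/4}J(H).
\end{equation}

Now take a square grid of mesh $L^2\sqrt{\tau_{k'}}$, and remove corridors of width $L\sqrt{\tau_{k'}}$ along its lines.
The remaining squares are the $B$.
By averaging over translations of the grid, we can arrange that the removed part of $\mu$, smoothed by $P_\e$, has $\En(\tau_{k'})\lesssim\En_\nu(\tau_{k'})/L$.
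By \eqref{e.fine}, this part may be discarded.

Apply Lemma~\ref{l.local} with $b=\tau_{k'}$ to replace $\tZ$ by $\tZ^B$ in the term coming from $B$.
The terms are now independent and centered given the flow after time $\tau_{k'}$, so the remaining errors add in square.
In the term of $B$, replace the terminal measure $\rho_{\tau_{k'}}$ by the constant $\rho^{\tau_{k'}}(x_B)$, which turns the term into $\zeta_B(\nu_B)\rho^{\tau_{k'}}(x_B)$.
By \eqref{e.var} and \eqref{e.freeze}, the squared error has mean $\lesssim J(H)\En_{\nu_B}(\tau_{k'})(\log L)/k'$.
Finally, use \eqref{e.product}, at a cost $\lesssim L^{1/4}J(H)\En_{\nu_B}(\tau_{k'})/k'$.
As $\sum_B\En_{\nu_B}\leq\En_\nu$ and $k'\geq L^{0.9}$, the lemma follows.
\end{proof}

\subsection{Two uses of lognormality}
Put $\kappa:=1/200$.
The first lemma says that a fluctuation is typically much smaller than the mass plus the standard deviation.

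\begin{lem}\label{l.gain}
Let $\mu\geq0$ be finite and $\nu:=P_\e\mu$.
On an enlarged probability space,
\[
	\tZ_{0,\tau_{k_1}}(\nu,1)-\tZ_{\tau_{k_2},\tau_{k_1}}(P_{\tau_{k_2}}\nu,1)=\zeta'+\zeta'',
\]
where $\zeta'$ and $\zeta''$ are centered and
\[
	\E|\zeta'|\lesssim L^{-\kappa}\mu(1),\qquad\E(\zeta'')^2\lesssim L^{-\kappa}\En_\nu(\tau_{k_1})/k_1+e^{-cL^2}\mu(1)^2 .
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{l.factor} with $g'=1$, $H=\tau_{k_1}$, $k=k_1$, and $k'=k''=k_2$.
Up to an error that we put into $\zeta''$, the variable is $\sum_B\zeta_B\Pi_B$, where $\Pi_B:=\Pi_{k_1,k_2}(x_B)$.
By positivity, $\E|\zeta_B|\leq2\mu(B)$.
Also $\sum_B\E\zeta_B^2\lesssim\En_\nu(\tau_{k_1})/k_2$.
With $R:=k_2/k_1$, the moment of order $3/2$ in \eqref{e.Pi} gives
\[
	\E[\Pi_B;\Pi_B>R]\leq R^{-1/8+o(1)},\qquad\E[\Pi_B^2;\Pi_B\leq R]\leq R^{7/8+o(1)}.
\]
Take $\zeta':=\sum_B\zeta_B\Pi_B\ind_{\Pi_B>R}$, and note that $R^{-1/8+o(1)}\lesssim L^{-\kappa}$.
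\end{proof}

From now on, let $\Pi:=\Pi_{k_0,k_1}$ and
\[
	f(x):=\chi(x)-\eta\big((|x|-1)_+\wedge1\big)\ \geq\ \chi(x)-\eta\ind_{|x|>1}.
\]
The function $f$ is even, bounded, and Lipschitz, with $f(0)=0$ and $xf'(x)$ bounded.

\begin{lem}\label{l.lognormal}
There is $c=c(\eta)>0$ such that $\E[\Pi^2f(y\Pi)]\lesssim L^{-c}\,\E\Pi^2$, uniformly in $y\in\R$.
\end{lem}
\begin{proof}
We may assume $y\neq0$.
Under the probability $\Pi^2\P/\E\Pi^2$, the variables $\log A_n$ are independent.
By \eqref{e.A} and Taylor expansion, they have mean $O(1/n)$, variance $(1+o(1))/n$, and third absolute moment $O(n^{-3/2})$.
The function $x\mapsto f(e^x)$ has bounded variation.
By the Berry--Esseen theorem, at a cost $O(k_0^{-1/2})$ we may replace $\log|y\Pi|$ by a Gaussian with some mean $x_0$ and variance $T\sim10^{-4}\log L$.

Let $\phi$ be its density.
It suffices to show that
\[
	\int_\R e^{-|x|/2}\phi(x)\,\d x\leq\eta\int_1^\infty\phi(x)\,\d x+O(e^{-cT}).
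\]
Fix $\omega\in(0,1/4)$.
If $|x_0|\geq\omega T$, the left side is $\lesssim e^{-\omega T/4}+e^{-\omega^2T/8}$.
Otherwise, $\phi(x)\leq\phi(0)e^{\omega|x|}$ everywhere, and $\phi\geq e^{-2}\phi(0)$ on $[1,1/\omega]$ for large $T$.
The left side is then at most $8\phi(0)$, while $\int_1^\infty\phi\geq e^{-2}(1/\omega-1)\phi(0)$.
Choose $\omega=\omega(\eta)$ small.
\end{proof}

\subsection{One square dominates}
Apply Lemma~\ref{l.factor} with $(k,k',k'')=(k_0,k_1,k_2)$ to each component $\mu^\alpha$, using the squares of $\sum_\alpha\mu^\alpha$.
This approximates $U$ by $\beta W$, where
\[
	W:=\sum_B\Pi_B\zeta_B,\quad\Pi_B:=\Pi(x_B),\quad\zeta_B:=\zeta_B(\hat\nu_B),\quad
	\hat\nu_B:=\frac1\beta\sum_\alpha\rho^{\alpha,\tau_{k_0}}(x_B)\,\nu_B^\alpha .
\]
The derivative of $u\mapsto\beta^{-1/2}u^2f(u/\beta)$ is $O(|u|)$, and $\E U^2\lesssim\En_\nu(\tau_{k_1})$.
So replacing $U$ by $\beta W$ costs $\lesssim L^{-1/4}\En_\nu(\tau_{k_1})+O(L^{-\infty})\mu(1)^2$.
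It remains to bound $\E[\beta^{3/2}W^2f(W)]$.

Write $\E'$ for the expectation given the flow after time $\tau_{k_0}$.
Under $\E'$, the $\zeta_B$ are centered, independent of each other, and independent of the family $(\Pi_B)$.
Put
\[
	\mathsf m:=\sum_B\hat\nu_B(1),\qquad\mathsf w:=\frac{\E\Pi^2}{k_1}\sum_B\En_{\hat\nu_B}(\tau_{k_1}),
\]
so that $\sum_B\E'\zeta_B^2\leq\E'W^2\lesssim\mathsf w$.
We claim that
\begin{equation}\label{e.cond}
	\E'[W^2f(W)]\lesssim L^{-c}\,\mathsf w+L^\kappa(\mathsf m-1)_+^2 .
\end{equation}
If $\mathsf w>L^{\kappa/4}$, the left side is at most $\E'|W|^{3/2}\lesssim\mathsf w^{3/4}\leq L^{-\kappa/16}\mathsf w$.
If $\mathsf w\leq L^{\kappa/4}$ and $\mathsf m>2$, the claim is immediate.

Assume then that $\mathsf w\leq L^{\kappa/4}$ and $\mathsf m\leq2$.
Apply Lemma~\ref{l.gain} independently to each $\zeta_B$ to get
\[
	\E'|W|\lesssim L^{-\kappa}+(L^{-\kappa}\mathsf w)^{1/2}\lesssim L^{-\kappa/4}.
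\]
Let $\xi_B:=\Pi_B\zeta_B$.
By Jensen's inequality, the same bound holds for $\E'|W-\xi_B|$.
Expand
\[
	W^2f(W)=\sum_B\xi_B^2f(\xi_B)+\sum_B\xi_B^2\big(f(W)-f(\xi_B)\big)+f(W)\sum_{B\neq B'}\xi_B\xi_{B'} .
\]
By Lemma~\ref{l.lognormal}, the first sum has mean $\lesssim L^{-c}\mathsf w$.
In the second sum, $|f(W)-f(\xi_B)|\lesssim|W-\xi_B|^{1/2}$, and $\zeta_B$ is independent of $(\Pi_B,W-\xi_B)$.
In the third, $|f(W)|\lesssim|W|^{1/2}$, and the double sum has second moment $\lesssim\mathsf w^2\,\E\Pi^4$.
By the Cauchy--Schwarz inequality and \eqref{e.Pi}, the last two terms have mean
\[
	\lesssim\mathsf w\,(\E\Pi^4)^{1/2}L^{-\kappa/8}=\mathsf w\,L^{0.0003-0.000625+o(1)} .
\]
This proves \eqref{e.cond}.

Multiply \eqref{e.cond} by $\beta^{3/2}\lesssim\beta^2$ and take expectations.
By \eqref{e.rho2} and \eqref{e.Pi},
\[
	\E[\beta^2\mathsf w]\lesssim(k_0/k_1)\,\E\Pi^2\cdot\En_\nu(\tau_{k_1})\leq L^{o(1)}\En_\nu(\tau_{k_1}).
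\]
The squares have side $O(L^{-\infty})\sqrt{\tau_{k_0}}$.
So, by \eqref{e.incr}, $\beta\mathsf m\leq\ip{\nu,\rho^{\tau_{k_0}}}$ up to an error of $L^2(\P)$ norm $O(L^{-\infty})\mu(1)$.
Proposition~\ref{p.anti} follows.
\qed

\appendix
\section{}

\begin{proof}[Proof of \eqref{e.gamma}]
The identity follows from \eqref{e.var}.
The two-sided bound follows from $J(t/2)\asymp J(t)$ and $\En_\nu(t/2)\geq\En_\nu(t)/2$.
For $0<u\leq t$, splitting at $u/2$ and using $\jfn(r)\lesssim J(t)/r$ gives
\[
	\int_0^u\jfn(r)\log\frac t{u-r}\,\d r\lesssim J(t)\log\frac{et}u .
\]
Take $u=t-s$ and integrate against $q_\nu(s)\d s/s$.
As $q_\nu(s)/s$ decreases and $\log(et/(t-s))$ increases, Chebyshev's integral inequality gives the last bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.mart}]
For $f\in C_c^\infty(\R^2)$, the process
\[
	M_t(f):=\mu_t(f)-\mu_0(f)-\tfrac12\int_0^t\mu_r(\Delta f)\,\d r
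\]
is a square-integrable martingale, and it is continuous by axiom~(a).
With $U_r(f):=\mu_{s+r}(f)-\mu_s(P_rf)$, its increment over $(s,s+t]$ is $U_t(f)-\frac12\int_0^tU_r(\Delta f)\d r$.
By \eqref{e.var}, given $\F_s$, the covariances of the variables $U_r(f)$ are the inner products in $L^2(\gamma_{\mu_s})$ of the functions $(u,x)\mapsto\ind_{u\leq r}P_{r-u}f(x)$.
Since $P_{t-u}f-\frac12\int_u^tP_{r-u}\Delta f\,\d r=f$, the increments of $M(f)$ and $M(f')$ have conditional covariance $\int_{[0,t]\times\R^2}ff'\,\d\gamma_{\mu_s}$.

By this isometry and Doob's inequality, $M$ extends to a continuous orthogonal martingale measure.
The existence of $\Gamma$ and the passage to the mild form are standard \cite[Chapters~2 and~5]{Walsh}.
If $0\leq\hat g\leq g$, then $\gamma_{\hat\mu_s}\leq\gamma_{\mu_s}$.
So, for bounded $f\geq0$, the process $\int_{[0,t]\times\R^2}f\,\d(\Gamma-\hat\Gamma)$ is a continuous submartingale of finite variation, and is therefore nondecreasing.
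\end{proof}

\begin{proof}[Proof of \eqref{e.A}]
Put $\tau=\tau_{k+1}$.
By \eqref{e.gamma}, $\Var A_k=\int_0^\tau J(\tau-s)\,\d s/(\tau+s)\sim1/k$.

By scaling, $A_k$ has the law of $\tZ_{0,1}(p(1,\cdot),1)$ with $\jfn(t)$ replaced by $\tau\jfn(\tau t)$.
The latter has integral $\lesssim1/k$ over $[0,1]$.
We use two facts from \cite[Section~2.1]{Tsai}.
First, the centered fourth moment is a sum over $m\geq2$ of at most $6^m$ diagrams.
Each is a time convolution of $2m+1$ operators with nonnegative kernels.
These kernels are products of at most four heat kernels, and $m$ of them carry the factor $\jfn$.
Second, on $L^2$ with an exponential weight, the operators without $\jfn$ are bounded at time $1$, and so are their integrals over $t\in[0,1]$.
For the operators with $\jfn$, the corresponding norms are $\lesssim1/k$.
In this weighted space, $p(1,\cdot)^{\otimes4}$ has finite norm and integration against $1$ is bounded.

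In each convolution, one of the times is at least $1/(2m+1)$.
Bound that kernel pointwise by $O(m^5)$ times its value at time $1$, and integrate the other times freely over $[0,1]$.
This gives $\E(A_k-1)^4\lesssim\sum_{m\geq2}m^6(C/k)^m\lesssim k^{-2}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.local}]
Let $B_i'$ be the $(L\sqrt b/3)$-neighborhood of $B_i$.
Take independent white noises $\xi^i$.
Let $\xi$ equal $\xi^i$ on $[0,b]\times B_i'$, and an independent white noise elsewhere.
Solve the mollified stochastic heat equation of \cite[Section~1.2]{Tsai} with each of these noises.
For a small mollification scale, the Feynman--Kac weights for $\xi$ and $\xi^i$ agree on paths that stay within distance $L\sqrt b/4$ of $B_i$, and both weights have mean one.
Hence the two solutions, tested against $\psi\otimes f$ with $\psi\geq0$, differ in $L^1(\P)$ by at most
\[
	2\norm f_\infty\int\psi(x)\,\P_x[\text{Brownian motion leaves this region by time }b]\,\d x .
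\]
Each solution converges in law to the SHF \cite[Proposition~1.5]{Tsai}.
Take a joint subsequential limit, and continue it independently after time $b$.
The bound passes to the limit for $\psi,f\in C_c$, and then extends by approximation.
For $\psi=P_{s+\e}\mu$, it is $\lesssim e^{-cL^2}\mu(1)\norm f_\infty$.
The same argument applies to an independent random $f\geq0$, with $\sup_x\E f(x)$ in place of $\norm f_\infty$.
Taking $f=P_r\rho_b$ and $r\to0$ proves the claim in $L^1(\P)$.
Interpolating with \eqref{e.rho4} proves it in $L^3(\P)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.third}]
Tile the plane by squares of side $L\sqrt\delta$.
Split them into four classes, so that squares of one class are at distance at least $L\sqrt\delta$.
For each class, apply Lemma~\ref{l.local} with $b=\delta$.
Given $\rho_\delta$, the resulting terms are independent and centered.
By \eqref{e.rho4}, the term of $B$ has $L^3(\P)$ norm $\lesssim L^2\mu(B)$.
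By Burkholder's inequality, their sum has norm $\lesssim L^2(\sum_B\mu(B)^2)^{1/2}$.
Finally, $\sum_B\mu(B)^2\lesssim q_\mu(L^2\delta)\leq L^2q_\mu(\delta)$.
\end{proof}

\end{document}
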